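\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{Sharp Acoustic Bounds on the Mass and Viscosity of Arbitrarily
Stratified Films on Elastic Solid Substrates.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse problem for a soft film on a shearing substrate is analyzed
with no assumption on the film thickness or the number of sublayers.
Surface shear waves in a gas and bulk shear waves in a liquid are both
treated. Given only a limit on the ratio of storage to loss modulus, we
find in closed form the least surface density compatible with a measured
phase velocity and damping, or with a measured frequency shift and
dissipation factor. For viscous films of known minimal contrast with the
liquid we obtain sharp upper and lower bounds on both the surface density
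and the integrated inverse viscosity. These are attained by two bilayers
and hold up to a critical dissipation, which is found exactly.

PACS number(s): 68.15.+p, 68.60.Bs, 43.35.Bf
\end{abstract}
\maketitle

\section{Introduction.}

Lipid, protein and polymer films are routinely weighed with acoustic shear
waves. The interpretation is simple for a rigid film in vacuum \cite{Sau}
and for a bare crystal in a liquid \cite{KG}. A soft film is harder to
weigh, because its outer parts do not follow the substrate. Its response
depends on a viscosity profile which is seldom known.

Voinova, Jonson and Kasemo \cite{VJK} solved the problem for two uniform
viscous layers. In the thin-film limit they related surface density and
viscosity to the velocity and damping of surface shear waves (SSW), and to
the frequency and dissipation shifts of bulk acoustic waves (BAW). Later
work added elasticity \cite{VRJK,VV}, identified the ``missing mass'' of
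soft films in liquids \cite{miss}, and treated multilayers and continuous
profiles \cite{Joh}, as well as porous and particulate adsorbates
\cite{part}. These theories predict the response of a given structure.
A mass is then obtained by fitting an assumed structure, and the sensitivity
of such fits has been studied \cite{fit}. The contribution of the liquid
can also be removed by repeating the experiment in matched solvents
\cite{Arm}, a method derived for rigid adsorbates.

Here we determine what one measurement implies about \emph{every}
stratified film that could have produced it. The main results are the
least-mass formulae (\ref{ssw}) and (\ref{baw}) and the two-sided bounds
(\ref{two}). They involve no expansion in the thickness, and each is shown
to be best possible. We know of no earlier sharp bounds of this kind for
acoustic sensors.

The idea of replacing a fit by extremal models is borrowed from other
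fields. The closest precedent is the work of Parker and Weidelt on
magnetotelluric sounding \cite{MT}, where the equation is that of a purely
viscous medium and the extremal models consist of thin sheets. Related
bounds exist in impedance tomography \cite{EIT}. In our problem the
viscosity is complex, both coefficients vary with depth, and a known liquid
begins at an unknown height.

Section II gives the equations of motion and a comparison principle, and
applies them to SSW. Section III treats BAW in a newtonian liquid.
Section IV discusses the scope of the results.

\section{Dynamics of a Stratified Film on a Substrate Oscillating in a
Gas.}

The film occupies $0<y<h$ and has density $\rho(y)\ge0$ and surface density
$m=\int\rho\,dy$. It moves along $x$ with velocity
$v(y)e^{i(\omega t-qz)}$. We allow different complex viscosities
$\eta_M(y)$ and $\eta_\parallel(y)$ for shear across and within the layers,
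and write $j=1/\eta_M$. The velocity and the stress $\sigma=\sigma_{xy}$
are continuous and obey
\begin{equation}\label{eom}
v'=j\sigma,\qquad \sigma'=(i\omega\rho+q^2\eta_\parallel)v .
\end{equation}
Each viscosity has the form $(G''-iG')/\omega$, where $G'$ and $G''$ are
the storage and loss moduli. Our only rheological assumption is
$0\le G'\le\chi G''$ at the measuring frequency, that is,
\begin{equation}\label{class}
0\le\arg j\le\varphi,\qquad -\varphi\le\arg\eta_\parallel\le0,\qquad
\varphi\equiv\arctan\chi .
\end{equation}
The viscous films of Ref.~\cite{VJK} have $\chi=0$. The profiles $\rho$,
$j$, $\eta_\parallel$ are bounded and piecewise continuous, and any of them
may vanish. We write $q^2=|q|^2e^{-i\epsilon}$ and assume
$0\le\epsilon<\pi/2-\varphi$, as is the case for weakly damped waves.

The local impedance $Z=-\sigma/v=R+iX=|Z|e^{i\theta}$ satisfies the usual
Riccati equation in the depth $s=h-y$,
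\begin{equation}\label{ric}
dZ/ds=i\omega\rho+q^2\eta_\parallel-jZ^2 .
\end{equation}
Its initial value $Z(h)$ is zero in a gas and has argument $\pi/4$ in a
newtonian liquid. Integrating $(\sigma\bar v)'$ gives the energy balance
\begin{equation}\label{en}
-\sigma\bar v\,\big|_y=Z(h)|v(h)|^2+\int_y^h
\left[(i\omega\rho+q^2\eta_\parallel)|v|^2+\bar j|\sigma|^2\right]dy .
\end{equation}
All terms on the right lie in the sector
$-\varphi-\epsilon\le\arg\le\pi/2$, whose opening is less than $\pi$. If
$v(y)=0$ they must all vanish. Then $v'=0$ above $y$, so $v(h)=0$ and the
solution is trivial. Hence $Z$ is finite and stays in this sector.

Keeping one term of (\ref{ric}) at a time gives three elementary steps:
\begin{center}
\begin{tabular}{lll}
(a) a rigid sheet, & $Z\to Z+i\omega\,\Delta m$; & \\
(b) a massless compliant layer, \ & $1/Z\to1/Z+c$, \ & $c=\int j\,dy$;\\
(c) a massless membrane, & $Z\to Z+q^2\eta_s$, &
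$\eta_s=\int\eta_\parallel\,dy$.
\end{tabular}
\end{center}
Suppose that a continuous function $P(Z)$ grows by at most
$\omega\,\Delta m$ in step (a) and does not grow in steps (b) and (c).
Then every film satisfies
\begin{equation}\label{cmp}
\omega m\ge P(Z(0))-P(Z(h)).
\end{equation}
For a finite stack of steps this follows by summation. For a general film,
cut it into thin slices and replace each slice by its three steps. The mass
is unchanged and the transfer matrix of (\ref{eom}) converges. Since
$v(0)\ne0$, the impedance converges too. This is the verification argument
of optimal control \cite{Bel}, and the task is to find a $P$ for which
equality can be approached. Our functions $P$ will consist of finitely many
algebraic branches. The path of a step then splits into finitely many
intervals with one branch on each, and it suffices to check the derivative
of that branch.

The basic function in both geometries is
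\begin{equation}\label{Phi}
\Phi(Z)=\frac{R^2+X^2}{X+\chi R}=X+R\cot(\theta+\varphi)
=\frac{|Z|\cos\varphi}{\sin(\theta+\varphi)},\qquad
-\varphi<\theta\le\frac\pi2 .
\end{equation}
Since $1/\Phi=\chi\Re(1/Z)-\Im(1/Z)$, step (b) never increases $\Phi$. If
$\arg c=\varphi$ it conserves $\Phi$, while $\theta$ decreases to
$-\varphi$ as $|c|\to\infty$. Because $\Phi$ and $\theta$ determine $Z$, we
have the following rule.
\begin{quote}
$(*)$ If $\Phi(W)=\Phi(Z)$ and $\arg W\ge\arg Z$, one step (b) takes $W$
to $Z$.
\end{quote}

\subsection*{Surface Shear Waves: The Least Mass for a Given Velocity and
Damping}

Let the substrate $y<0$ have density $\rho_0$, shear modulus $C_{44}$ and
bulk wave velocity $V_0=(C_{44}/\rho_0)^{1/2}$. A wave with phase velocity
$V$ and damping coefficient $\Gamma>0$ has $q=\omega/V-i\Gamma$, so that
$\epsilon=2\arctan(\Gamma V/\omega)$. In the substrate it varies as
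$e^{\kappa y}$, with $\kappa^2=q^2-\omega^2/V_0^2$ and $\Re\kappa>0$.
Continuity of stress and velocity gives the dispersion equation
\begin{equation}\label{disp}
Z(0)=iC_{44}\kappa/\omega .
\end{equation}
Thus $V$ and $\Gamma$ determine $Z=Z(0)$, and $R,X>0$. We shall show that
every film (\ref{class}) carrying this wave obeys
\begin{equation}\label{ssw}
\omega m\ge\min\{X,N\},\qquad
N=\begin{cases}
\Phi(Z), & \theta\ge\theta_c,\\[1mm]
\dfrac{2\cos\varphi\,(X\cos\epsilon+R\sin\epsilon)}
{1+\cos(\varphi-\epsilon)}, & \theta\le\theta_c,
\end{cases}
\end{equation}
where $\theta_c=(\pi-\varphi-\epsilon)/2$, and that the right side is the
exact infimum.

To derive the inequality, introduce the real linear functions
\[
\ell_\nu(Z)=\frac{2\cos\varphi\,\Im(e^{i\nu}Z)}{1+\cos(\varphi-\nu)},
\qquad -\varphi\le\nu\le\epsilon .
\]
The derivative $\partial\ell_\nu/\partial\nu$ has the sign of
$\cos[\theta+(\varphi+\nu)/2]$. For $0<\theta\le\pi/2$ the maximum over
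$\nu$ is therefore at $\nu=\min\{\epsilon,\pi-2\theta-\varphi\}$, and
substitution shows that it equals $N$. Define $N=\max_\nu\ell_\nu$ for all
$Z$ and take $P=\max\{0,\min(X,N)\}$.

In step (a), $X$ grows by $\omega\,\Delta m$. No $\ell_\nu$ grows by more,
because $2\cos\varphi\cos\nu\le1+\cos(\varphi-\nu)$. In step (c) the
increment of $Z$ has argument in $[-\varphi-\epsilon,-\epsilon]$, so
neither $X$ nor any $\ell_\nu$ grows. Maxima and minima preserve both
properties.

In step (b) we need only consider $P>0$, where $\theta>0$. With
$\gamma=\arg c\in[0,\varphi]$,
\begin{equation}\label{dlin}
d\,\Im(e^{i\nu}Z)=-|Z|^2\sin(2\theta+\gamma+\nu)\,|dc| .
\end{equation}
Hence $\ell_\epsilon$ does not grow for $\theta\le\theta_c$. Since $\Phi$
never grows, $N$ does not grow. By (\ref{dlin}), $X$ does not grow for
$2\theta+\varphi\le\pi$. In the remaining range $N=\Phi\le X$ by
(\ref{Phi}), so the branch $X$ is not used. As $P(0)=0$, Eq.~(\ref{cmp})
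gives (\ref{ssw}).

To show sharpness we build films with the given $Z$ at the given $q$.
By (\ref{disp}) they carry the observed wave. Layers are always listed from
the outside inwards.
\begin{itemize}
\item If $\theta\ge\theta_c$, take a sheet with $\omega m=\Phi(Z)$ and
apply $(*)$, using $\Phi(i\omega m)=\omega m$.
\item If $\theta<\theta_c$, write $Z=W+te^{-i\epsilon}$ with
$\arg W=\theta_c$ and $t>0$. Realize $W$ as above and add a membrane with
$\eta_s=t/|q|^2$. Then $\omega m=\ell_\epsilon(W)=\ell_\epsilon(Z)=N$.
\item To approach $X$, begin with a membrane of impedance
$te^{-i\epsilon}$, $t$ large. Choose a real $c$ such that
$W=(c+e^{i\epsilon}/t)^{-1}$ has real part $R$. Then
$|W|\le R/\cos\epsilon$, and $\Im W=-|W|^2\sin\epsilon/t\to0$ as
$t\to\infty$. Finish with a sheet having $\omega m=X-\Im W$.
\end{itemize}

For viscous films $N\ge\ell_0=X$, and the sharp bound is simply
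\begin{equation}\label{visc}
m\ge\frac{C_{44}}{\omega^2}\,
\Re\sqrt{(\omega/V-i\Gamma)^2-\omega^2/V_0^2}\, .
\end{equation}
Moreover $\omega^2/V^2\le\omega^2/V_0^2+(\Re\kappa)^2$. Otherwise the real
part of $q^2=\kappa^2+\omega^2/V_0^2$ would give $\Gamma>|\Im\kappa|$.
Together with $\omega/V>\Re\kappa$, this contradicts the imaginary part,
$\Gamma\omega/V=|\Im\kappa|\Re\kappa$. Combining with (\ref{visc}),
\begin{equation}
\frac{V_0-V}{V_0}\le\frac12\left(\frac{\omega m}{\rho_0V_0}\right)^2 .
\end{equation}
The right side is the thin-bilayer approximation, Eq.~(7) of
Ref.~\cite{VJK}. It is thus a rigorous upper limit for all viscous films at
all thicknesses and wavelengths.

\section{Substrate with a Stratified Overlayer Oscillating in a Bulk
Liquid.}

\subsection*{Bulk Shear Waves: All Masses Compatible with the Frequency
Shift and Dissipation Factor}

Now $q=0$, so step (c) is absent. A semi-infinite liquid of density
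$\rho_L$ and viscosity $\eta_L$ gives $Z(h)=(1+i)Z_L$, where
$Z_L=(\omega\rho_L\eta_L/2)^{1/2}$. For a small load on a quartz plate of
thickness $h_0$, the shifts from the unloaded state are
$\Delta f=-X/2\pi\rho_0h_0$ and $\Delta D=R/\pi f\rho_0h_0$
\cite{VJK,Joh}. From here on impedances are measured in units of $Z_L$:
\begin{equation}
X=\frac{\Delta f}{\Delta f_L},\qquad R=\frac{\Delta D}{\Delta D_L},\qquad
\mu=\frac{\omega m}{Z_L},\qquad c=Z_L\int\frac{dy}{\eta_M}.
\end{equation}
Here $\Delta f_L$ and $\Delta D_L$ are the shifts of the bare crystal in
the liquid. Equation (\ref{ric}) becomes
\begin{equation}\label{red}
dZ=i\,d\mu-Z^2dc,\qquad Z(h)=Z_0\equiv1+i ,
\end{equation}
and the Sauerbrey mass is $\mu_S=X-1$. By (\ref{en}), $Z$ lies in the open
sector $S=\{R>0,\ X+\chi R>0\}$.

Put $\Phi_0=\Phi(Z_0)=2/(1+\chi)$ and define
\begin{equation}\label{AB}
A=\begin{cases}
\Phi/2-1+\sqrt{\Phi^2/4+\chi\Phi-1}, & \Phi\ge\Phi_0,\\
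0, & \Phi\le\Phi_0,
\end{cases}
\qquad B=X-1+\sqrt{1-R^2}.
\end{equation}
Let $\Omega$ be the part of $S$ where $R<1$ and $B>0$. The least mass is
\begin{equation}\label{baw}
\mu_*(Z)=\begin{cases}
\min\{\Phi,B\}, & Z\in\Omega,\\
\min\{\Phi,A\}, & Z\notin\Omega .
\end{cases}
\end{equation}
More precisely, \emph{for every $Z\in S$, no film (\ref{class}) with
$\mu<\mu_*$ has the load $Z$, and for each $\mu>\mu_*$ there is one that
does.} A film which increases the dissipation has $R>1$ and falls under the
second line.

We first note a geometrical fact. For $\Phi(Z)>\Phi_0$, the definition of
$A$ says that $W=Z_0+iA$ satisfies $\Phi(W)=\Phi(Z)$. We claim that
\begin{equation}\label{ang}
\arg Z\le\arg W\qquad\text{if } Z\notin\Omega .
\end{equation}
On a level curve of $\Phi$ one has
$R=\Phi\cos\theta(\sin\theta+\chi\cos\theta)$, so
$dR/d\theta=\Phi(\cos2\theta-\chi\sin2\theta)<0$ for
$\pi/4<\theta<\pi/2$. If $\arg Z>\arg W>\pi/4$, it follows that $R<1$ and
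$X>R>1-\sqrt{1-R^2}$. Then $Z\in\Omega$, which proves (\ref{ang}).

We apply (\ref{cmp}) with $P=\mu_*$, which vanishes at $Z_0$. The boundary
of $\Omega$ in $S$ has two parts. On the ray $R=1$, $X\ge1$ we have
$A=B=X-1$. The other part is the arc $B=0$ of the circle $|Z-i|=1$. It is
traced from $Z_0$ by step (b) with real $c$, so there $\Phi\le\Phi_0$ and
$A=0=B$. Hence $\mu_*$ is continuous.

For step (a), $\partial B/\partial X=1$ and
\[
\Phi_X\equiv\frac{\partial\Phi}{\partial X}
=1-\frac{1+\chi^2}{(\tan\theta+\chi)^2}<1 .
\]
The function $\Phi_X$ increases with $\theta$ and is positive for
$\theta>\pi/4$. Where the branch $A>0$ is used, (\ref{ang}) therefore gives
$\partial A/\partial X=\Phi_X(Z)/\Phi_X(W)\le1$. So $\mu_*$ grows by at
most the added mass.

In step (b), $\Phi$ does not grow, and neither does $A$, which is a
nondecreasing function of $\Phi$. In $\Omega$ put $R=\sin\beta$ with
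$0<\beta<\pi/2$, so that $B=X-R\tan(\beta/2)$. From (\ref{red}),
\[
dB=dX-\tan\beta\,dR
=-\frac{|Z|^2}{\cos\beta}\,\sin(2\theta+\gamma-\beta)\,|dc| .
\]
This branch is used only where $0<B\le\Phi$. The first inequality means
$\theta>\beta/2$. By (\ref{Phi}) the second means
$\cot(\theta+\varphi)\ge-\tan(\beta/2)$, that is,
$\theta+\varphi\le(\pi+\beta)/2$. Together they give
$0<2\theta+\gamma-\beta\le\pi$, so $dB\le0$. This proves $\mu\ge\mu_*$.

Each branch is realized with at most one sheet.
\begin{itemize}
\item If $Z\in\Omega$, a viscous step (b) takes $Z_0$ along the arc to
$Z-iB$. A sheet of mass $B$ completes the film.
\item If $Z\notin\Omega$ and $A>0$, a sheet of mass $A$ takes $Z_0$ to $W$.
Rule $(*)$ then applies by (\ref{ang}).
\item If $Z\notin\Omega$ and $A=0$, put $c=1/Z-1/Z_0$. We have $\Im c\ge0$
because $|Z-i|\ge1$ outside $\Omega$, and $\Im c\le\chi\Re c$ because
$\Phi\le\Phi_0$. For $\chi>0$ this is an allowed step (b). For $\chi=0$ it
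forces $Z$ onto the arc $B=0$, where $c\ge0$. No mass is needed.
\item For any $Z\in S$, a viscous step with large $c$ takes $Z_0$ to a
point $Z_1$ near zero. Add a sheet with $\Phi(Z_1+i\mu)=\Phi(Z)$, taking
the larger root. As $c\to\infty$, $\mu\to\Phi(Z)$ and
$\arg(Z_1+i\mu)\to\pi/2$, so $(*)$ applies.
\end{itemize}
Finally, an outer layer identical to the liquid adds any desired mass
without changing $Z$. This completes the derivation of (\ref{baw}).

Three limits are of interest. For fixed $\chi>0$ and $R,X\ge1$ close to 1,
expansion of $A$ gives
\begin{equation}\label{lin}
\mu_*=\mu_S+(R-1)/\chi+O(|Z-Z_0|^2).
\end{equation}
This is the known missing-mass correction for a thin uniform film with
$G'/G''=\chi$ \cite{miss,Joh}. Its linear part is not itself a valid bound.
For $\chi=1$, $R=1.2$, $X=1.5$ it gives $0.70$, whereas $\mu_*\approx0.60$
and $\mu_S=0.50$.

For $\chi=0$ the expansion is singular, and
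$\mu_*\approx[(X-1)^2+2(R-1)]^{1/2}$. A thin uniform viscous film of
contrast $k=\rho\eta_M/\rho_L\eta_L>1$ has $X-1\approx(1-1/k)\mu$ and
$R-1\approx(1-1/k)\mu^2/2k$ \cite{VJK}. Hence
$\mu_*\approx(\mu\mu_S)^{1/2}$, so part of the missing mass is recovered
with no knowledge of the viscosity.

For $\chi\to\infty$ we have $\mu_*\le\Phi\to0$. Without a limit on $G'/G''$,
any response can be produced by an arbitrarily light film.

\subsection*{Two-Sided Bounds on Mass and Viscosity: The Extremal Bilayers}

An upper bound requires the film to differ from the liquid. Consider
viscous films whose contrast satisfies $k(y)\ge K>1$, with rigid parts
($k=\infty$) allowed. Then $dc=d\mu/2k$. A uniform layer of contrast $K$
and mass $a$ maps an impedance $W$ to
\begin{equation}
T_a(W)=Z_K\tanh\left[\artanh\frac{W}{Z_K}+\frac{(1+i)a}{2\sqrt K}\right],
\qquad Z_K=(1+i)\sqrt K .
\end{equation}
Suppose that the load $Z$ of such a film satisfies
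\begin{equation}\label{Rc}
R<R_c\equiv\sqrt K\tanh(\pi/2)\approx0.917\sqrt K .
\end{equation}
Let $a_+$ be the least $a\ge0$ with $\Re T_a(Z_0)=R$, and $a_-$ the least
$a\ge0$ with $\Re T_{-a}(Z)=1$. Define $b_\pm$ by
\begin{equation}\label{bil}
Z=T_{a_+}(Z_0)+ib_+=T_{a_-}(Z_0+ib_-).
\end{equation}
We shall show that these numbers exist, that $b_\pm\ge0$, and that
\begin{equation}\label{two}
a_-+b_-\le\mu\le a_++b_+,\qquad
\frac{a_-}{2K}\le Z_L\int_0^h\frac{dy}{\eta_M}\le\frac{a_+}{2K}.
\end{equation}
By (\ref{bil}), both upper bounds are attained by a layer of contrast $K$
on top of a rigid layer. Both lower bounds are attained by a bilayer of
the same two materials in the opposite order.

The first step is to find a region which the impedance cannot leave. One
orbit of $T_a$ is
\begin{equation}\label{coth}
Z_K\coth[(1+i)t]=\sqrt K\,
\frac{(\sinh2t+\sin2t)+i(\sinh2t-\sin2t)}{\cosh2t-\cos2t},\qquad t>0 .
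\end{equation}
The derivative of its real part has the sign of $-\sin2t$. On
$0<t\le\pi/2$ the real part thus falls from $\infty$ to $R_c$. This arc is
a graph $X=X_c(R)\le R$ ending at $(1+i)R_c$. Let
$\Sigma=\{R\ge R_c,\ X\ge X_c(R)\}$.

Rigid sheets map $\Sigma$ into itself, and so does $T_a$ for $a\ge0$.
Indeed, no orbit can cross the arc, which is itself an orbit. On the ray
$R=R_c<X$ we have $dR/d\mu=(X^2-R^2)/2K>0$. Past the corner the orbit
(\ref{coth}) continues into $X>R>R_c$. A film with $k\ge K$ is a limit of
stacks of rigid sheets and layers of contrast $K$. Hence its impedance
never leaves the closed set $\Sigma$ once it is there.

The path starts on the diagonal $X=R$, where $d(X-R)/d\mu=1-R^2/k>0$ for
$R<\sqrt K$. It therefore enters the wedge $X>R$ and stays there, with $R$
nondecreasing, as long as $R<\sqrt K$. If it ever had $R\ge R_c$, it would
be in $\Sigma$ at the first such point, contradicting (\ref{Rc}). So the
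running impedance $r+i\xi$ has $\xi>r\ge1$ after the initial point.
Equation (\ref{red}) reads $dr=(\xi^2-r^2)dc$, $d\xi=d\mu-2r\xi\,dc$, and
gives the exact relations
\begin{equation}\label{id}
\mu-\mu_S=\int_1^R\frac{2r\xi\,dr}{\xi^2-r^2},\qquad
c=\int_1^R\frac{dr}{\xi^2-r^2}.
\end{equation}
Both integrands decrease with $\xi$. It remains to find the lowest and the
highest path.

Put $p=(r+i\xi)/Z_K$ and $\psi=\Im[(1-i)\artanh p]$, with the principal
branch. In the wedge $0<\arg p<\pi/4$, so
\[
\partial\psi/\partial\xi=K^{-1/2}\,\Im(1-p^2)^{-1}>0 .
\]
Also, $\psi$ is constant on orbits of $T_a$. The velocity $i-Z^2/2k$ is a
convex combination of $i$ and $i-Z^2/2K$, so $\psi$ does not decrease along
the path. At each $r$ the path therefore lies on or above the orbit leaving
$Z_0$, and on or below the orbit arriving at $Z$.

Both orbits cover the interval $1\le r\le R$. The first stays in the wedge
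until $a=\pi\sqrt K$, where $p>1$ and $r>\sqrt K$. The second, followed
backwards, meets the diagonal at
$p=\tanh[-\psi(Z)]\le\tanh[-\psi(Z_0)]=K^{-1/2}$, where $r\le1$. It thus
reaches $r=1$ with $\xi\ge1$. Hence $a_\pm$ exist and $b_\pm\ge0$.
Completed by vertical segments, the two orbits are the paths of the
bilayers (\ref{bil}). Comparing the integrals (\ref{id}) along the three
paths proves (\ref{two}).

The constant in (\ref{Rc}) cannot be increased. Let $Z$ be any interior
point of $\Sigma$. As $b\to\infty$, $T_a(Z_0+ib)$ tends to (\ref{coth})
with $t=a/2\sqrt K$, locally uniformly in $a>0$. For every large $b$ we can
thus choose $a$ so that the real part is $R$ and the imaginary part is
below $X$. An inner sheet then gives exactly $Z$. Such a load is compatible
with arbitrarily large masses.

By (\ref{id}), the largest possible missing mass depends only on $R$ and
$K$. For small $R-1$ it is approximately
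$a_+/K\approx[2(R-1)/(K-1)]^{1/2}$. The lecithin viscosity quoted in
Ref.~\cite{VJK}, $1.2$~dyn$\cdot$s/cm$^2$, corresponds to $K\approx120$ in
water. For films at least this viscous, $\mu-\mu_S$ is then at most about
$0.13\,(R-1)^{1/2}$.

\subsection*{Viscoelastic and Laterally Nonuniform Overlayers}

We add two bounds for which we do not claim sharpness.

The first is an upper bound for viscoelastic films (\ref{class}) whose
complex contrast has $\Re k\ge K$. Choose $\Lambda>\chi$ and put
$H=(1+i\Lambda)Z$, $E=\Im H=X+\Lambda R$ and $g=2(1+i\Lambda)k$. Then
$\Im g\ge E_1^2\equiv2K(\Lambda-\chi)$, and (\ref{red}) gives
\[
\frac{dE}{d\mu}=1-\Im\frac{H^2}{g}
=1-\frac{E^2-|g|^2[\Im(H/g)]^2}{\Im g}\ge1-\frac{E^2}{E_1^2}.
\]
The inequality also holds in rigid parts. If $1+\Lambda$ and the measured
$E$ are both below $E_1$, comparison with the corresponding equality yields
\begin{equation}\label{up}
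\mu\le E_1\left[\artanh\frac{X+\Lambda R}{E_1}
-\artanh\frac{1+\Lambda}{E_1}\right].
\end{equation}

The second does not require stratification. Let the slab $0<y<h$ contain
any laterally periodic arrangement of solvent, rigid particles and
incompressible isotropic material with $0\le G'\le\chi G''$. Let $\mu$ be
its total reduced mass per unit area, and let the substrate move with unit
velocity. The laterally averaged flow in the liquid above is an ordinary
viscous wave, with some amplitude $\tau$ at $y=h$. By convexity, the
kinetic energy and the dissipation of that liquid are at least those of the
averaged flow. The complex stress power $w$ in the slab has
$\Im w+\chi\Re w\ge0$. The balances of momentum and energy therefore give
\[
Z=i\int v_x\,d\mu+(1+i)\tau,\qquad
X+\chi R\ge\int|{\bf v}|^2d\mu+(1+\chi)|\tau|^2 .
\]
The Cauchy--Schwarz inequality yields $|Z|^2\le(\mu+\Phi_0)(X+\chi R)$, or
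\begin{equation}\label{lat}
\mu\ge\Phi(Z)-\Phi_0 .
\end{equation}

\section{Discussion.}

Equations (\ref{ssw}) and (\ref{baw}) give the least mass of a stratified
film from one complex measurement and one rheological number $\chi$. For
viscous films of known minimal contrast, Eq.~(\ref{two}) brackets both
quantities sought in Ref.~\cite{VJK}. The width of the bracket is the
uncertainty due to the unknown profile, and no fit to the same data can
reduce it without further assumptions.

The extremal structures are familiar ones. A single sheet on a compliant
contact is the sliding film of Krim and Widom for $\chi=0$, and a damped
form of Dybwad's coupled resonator for $\chi>0$ \cite{slip}. A soft layer
on a rigid one is a common model of a hydrated protein coat. The new point
is that such simple models bound the mass of all other profiles with the
same response. Their ideal layers are limits of ordinary ones. For bulk
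waves a rigid sheet is a very stiff layer, and a massless compliant layer
is a very thin and soft one, at any prescribed density. Since $\mu_*$ is
continuous, no better continuous lower bound holds even if the density is
known.

The results assume linear continuum mechanics, and the mass includes any
solvent inside the film. In Section III the small-load relation is used
only to convert $\Delta f$ and $\Delta D$ into $Z$. When several overtones
are measured, the bounds hold at each one and may be intersected. A known
frequency dependence of the moduli could narrow the range further, and we
have not found the sharp bounds for that problem. The best possible forms
of (\ref{up}) and (\ref{lat}) also remain open.

\end{document}
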